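\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\title{A short compact counterexample to Stein's conjecture\\ on contractive families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mili\'cevi\'c proved that for every $\lambda\in(0,1)$ there are two continuous self-maps of a compact metric space such that every pair of points is contracted by a factor $\lambda$ under one of the maps, yet no composition of the maps has a fixed point. We give a self-contained proof that takes less than a page. The space is a product of finite sets, and the maps are given by one formula. Both maps are $1$-Lipschitz.
\end{abstract}

\section{Introduction}

Let $0<\lambda<1$. A finite family of continuous self-maps of a metric space $(X,d)$ is \emph{$\lambda$-contractive} if for all $u,v\in X$ some member $f$ of the family satisfies
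\[
d(f(u),f(v))\le\lambda\, d(u,v).
\]
A \emph{word of length $p\ge1$} in the family is a composition of $p$ of its members, with repetitions allowed.

\paragraph{Previous results.}
Stein \cite{Stein} conjectured the following extension of Banach's fixed point theorem: for every $\lambda$-contractive family on a nonempty complete metric space, some word has a fixed point. Austin \cite{Austin} disproved this with two $1$-Lipschitz maps on a non-compact space and $\lambda=3/4$. He asked whether there is a compact counterexample, and Mili\'cevi\'c found one.

\begin{theorem}[Mili\'cevi\'c \cite{Mil}]\label{thm:M}
For every $\lambda\in(0,1)$ there is a nonempty compact metric space with a $\lambda$-contractive family of two maps in which no word has a fixed point.
\end{theorem}

To our knowledge, the only previous proof is the one that occupies most of the nineteen-page paper \cite{Mil}. It uses lemmas on periodic words to construct three types of sets of finite binary words. Case analyses arrange these sets in a tree and well-order them. Six axioms are then verified. These ensure that the resulting ultrametric has a compact completion and that the two maps extend to it with the required properties.

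\paragraph{What is new.}
We give a different example, for which each required property is checked in a few lines. It needs no preliminary lemmas, no completion and no extension of maps. The only outside fact used is that a product of finite sets is compact. The argument proves the following more precise statement.

\begin{theorem}\label{thm:main}
For every $\lambda\in(0,1)$ there are a compact ultrametric space $(X,d)$ of diameter $1$ and maps $f_0,f_1\colon X\to X$ such that:
\begin{enumerate}
\item[\rm(i)] $f_0$ and $f_1$ are $1$-Lipschitz;
\item[\rm(ii)] for all $u,v\in X$ there is $a\in\{0,1\}$ with $d(f_a(u),f_a(v))\le\lambda\, d(u,v)$;
\item[\rm(iii)] every word $F$ of length $p$ in $f_0,f_1$ satisfies $d(F(u),u)\ge\lambda^p$ for all $u\in X$.
\end{enumerate}
\end{theorem}

This contains Theorem~\ref{thm:M}. The bounds in (i) and (iii) are additional: \cite{Mil} asserts continuity and the absence of fixed points. The whole proof is in Section~\ref{sec:proof}.

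\paragraph{The idea and its sources.}
As in \cite{Austin,Mil}, the map $f_a$ puts the letter $a$ in front of a binary sequence. We keep Austin's observation that only one of the two letters can continue a given period. We also keep Mili\'cevi\'c's idea of destroying fixed points by recording the length of a periodic initial segment modulo an integer.

The new step is to give every period $n$ its own counter, as an independent coordinate of the space. The counter advances when the new letter continues period $n$, and is reset when it does not. One of the two letters always resets it, and this gives the contraction. Along a cycle of length $n$ it would never be reset, and this rules out fixed points.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\paragraph{The space.} Let
\[
X=\prod_{n\ge0}\bigl(\{0,1\}\times\Z/(n+1)\Z\bigr).
\]
For a point $u=(x_n,c_n)_{n\ge0}$ of $X$, we call $(x_n,c_n)$ \emph{entry} $n$, $x_n$ \emph{bit} $n$, and $c_n$ \emph{counter} $n$. Put $d(u,u)=0$, and put $d(u,v)=\lambda^n$ if $u$ and $v$ first differ in entry $n$. This is the usual ultrametric inducing the product topology, so $(X,d)$ is compact. Its diameter is $1$.

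\paragraph{The maps.} For $a\in\{0,1\}$, define $f_a(u)=(x'_n,c'_n)_{n\ge0}$ by
\[
(x'_0,x'_1,x'_2,\dots)=(a,x_0,x_1,\dots),
\qquad
c'_n=\begin{cases}c_n+1&\text{if }x'_n=a,\\[2pt] 0&\text{if }x'_n\ne a.\end{cases}
\]

\begin{proof}[Proof of {\rm(i)}]
Entry $n$ of $f_a(u)$ depends only on $a$ and on entries $0,\dots,n$ of $u$. So if two points agree on an initial block of entries, their images under $f_a$ agree on that block too.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We may assume that $u\ne v$, and that they first differ in entry $n$. By (i), their images under either map agree before entry $n$. It therefore suffices to find $a$ such that $f_a(u)$ and $f_a(v)$ also agree in entry $n$.

If $n=0$, either $a$ works: $\Z/1\Z=\{0\}$, so entry $0$ of both images is $(a,0)$. If $n\ge1$, then $u$ and $v$ have the same bit $x_{n-1}$. Take $a\ne x_{n-1}$. Then entry $n$ of both images is $(x_{n-1},0)$.
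\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $F=f_{a_p}\circ\dots\circ f_{a_1}$, and suppose that $d(F(u),u)<\lambda^p$. Then $F(u)$ and $u$ agree in entries $0,\dots,p$. The bits of $F(u)$ begin with $a_p,\dots,a_1$, and hence so do the bits of $u$.

Now apply $f_{a_1},\dots,f_{a_p}$ to $u$ one at a time. After step $t$, where $1\le t\le p$, the bits begin with
\[
\underbrace{a_t,\dots,a_1}_{t\text{ bits}},\ \underbrace{a_p,\dots,a_{t+1}}_{p-t\text{ bits}},\ a_t .
\]
Bits are numbered from $0$, so bit $p$ is $a_t$, the letter just applied. Thus each of the $p$ steps adds $1$ to counter $p$. Since $p\not\equiv0\pmod{p+1}$, the points $F(u)$ and $u$ differ in counter $p$. This is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:M}.

\section{Two complements}

Nothing in this section is needed for the proof above. First, the bound $\lambda^p$ in Theorem~\ref{thm:main}(iii) is best possible for every $\lambda$ and every $p$. This follows from an ultrametric version of the diameter estimate in \cite[Section~2]{Mil}.

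\begin{proposition}
Let $\{g_0,g_1\}$ be a $\lambda$-contractive family on an ultrametric space $(Y,\rho)$ of diameter $1$. For every $p\ge1$, some word of length $p$ moves some point by at most $\lambda^p$.
\end{proposition}

\begin{proof}
Let $S\subseteq Y$ have diameter at most $D$. For $y,z\in S$, write $y\sim_a z$ if $\rho(g_a(y),g_a(z))\le\lambda D$. Since $\rho$ is an ultrametric, $\sim_0$ and $\sim_1$ are equivalence relations, and every pair is related by at least one of them. Suppose $\sim_0$ has more than one class. Then points in different classes are $\sim_1$-related, and two points in the same class are $\sim_1$-related through a point of another class. So one of the two relations holds for all pairs, which means that $\diam g_a(S)\le\lambda D$ for some $a$.

Starting from $S=Y$ and repeating this $p$ times, we obtain a word $G$ of length $p$ with $\diam G(Y)\le\lambda^p$. It moves every point of $G(Y)$ by at most $\lambda^p$.
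\end{proof}

Second, the example can be placed in the real line.

\begin{proposition}
The space in Theorem~\ref{thm:M} can be taken to be a compact subset of $\mathbb{R}$ with the usual distance.
\end{proposition}

\begin{proof}
Label the possible values of entry $n$ by $0,\dots,2n+1$, and let $\delta_n(u)$ be the label of entry $n$ of $u\in X$. Put
\[
\varepsilon=\lambda/8,\qquad r_n=\varepsilon^n/n!,\qquad \pi(u)=\sum_{n\ge0}\delta_n(u)\,r_n .
\]
For $m\ge1$ we have $(2m+1)r_m\le3\varepsilon r_{m-1}$ and $r_m\le\varepsilon r_{m-1}$. Hence
\[
\sum_{m>n}(2m+1)r_m\le\frac{3\varepsilon}{1-\varepsilon}\,r_n\le\frac{\lambda r_n}{2}.
\]
So if two points agree in entries $0,\dots,n$, their images under $\pi$ are at most $\lambda r_n/2$ apart. If they first differ in entry $n$, their images are at least $r_n-\lambda r_n/2\ge r_n/2$ apart. Thus $\pi$ is continuous and injective, and so is a homeomorphism onto the compact set $\pi(X)$.

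The maps $\pi f_0\pi^{-1}$ and $\pi f_1\pi^{-1}$ are therefore continuous, and by (iii) no word in them has a fixed point. If $u$ and $v$ first differ in entry $n$, and $a$ is as in (ii), then
\[
|\pi(f_a(u))-\pi(f_a(v))|\le\lambda r_n/2\le\lambda\,|\pi(u)-\pi(v)| .\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{Austin}
T.~D. Austin, \emph{On contractive families and a fixed-point question of Stein}, Mathematika \textbf{52} (2005), 115--129. arXiv:math/0608523.

\bibitem{Mil}
L.~Mili\'cevi\'c, \emph{Contractive families on compact spaces}, Mathematika \textbf{60} (2014), no.~2, 444--462. arXiv:1312.0587.

\bibitem{Stein}
J.~D. Stein, Jr., \emph{A systematic generalization procedure for fixed-point theorems}, Rocky Mountain J. Math. \textbf{30} (2000), no.~2, 735--754.

\end{thebibliography}

\end{document}
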